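# Tilted corners and the quantum Ramsey and Turán problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the diagonal quantum Ramsey number satisfies $QR(k,k)=k^3-O(k^2)$. The best previous upper bound was $8k^{11}$. We also prove $QR(j,2)=j^2$, determine Weaver's upper quantum Turán numbers exactly, and describe the extremal operator systems. For real symmetric matrices we determine all the Ramsey numbers and both Turán numbers exactly. The main tool is a structure theorem for matrix spaces with no full corner, which we prove by tilting corners.

## 1. Introduction

An *operator system* is a subspace $\mathcal V\subseteq M_n(\mathbb C)$ that contains $I$ and is closed under adjoints. A rank-$k$ orthogonal projection $P$ is a *$k$-clique* if $\dim P\mathcal VP=k^2$, and a *$k$-anticlique* if $\dim P\mathcal VP=1$. Anticliques are the quantum error-correcting codes of $\mathcal V$. We consider three extremal quantities.

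- The *quantum Ramsey number* $QR(j,k)$ is the least $n$ such that every operator system in $M_n$ has a $j$-clique or a $k$-anticlique.
- The *upper quantum Turán number* $T^\uparrow(n,k)$ is the largest dimension of an operator system in $M_n$ with no $(k+1)$-clique.
- $N(d,k)$ is the least $n$ such that every operator system in $M_n$ of dimension at most $d$ has a $k$-anticlique.

### Previous results

Weaver [W1, W2] proved that
$$(k^2-1)(k-1)<QR(k,k)\le 8k^{11}$$
and
$$2(k-1)n-(k-1)^2+3\le T^\uparrow(n,k)<16(k+1)^8n,$$
and that $T^\uparrow(n,1)=3$. Allen and Kornell [AK] proved $QR(2,k)=3k-2$ and left $QR(j,2)$ open. To my knowledge these are the best previous results on $QR$ and $T^\uparrow$.

More is known about $N(d,k)$. Knill, Laflamme and Viola [KLV] gave a bound of order $d^2k$. Weaver's conjecture on lower quantum Turán numbers [W2] is equivalent to $N(d,k)=d(k-1)+1$. It holds for $d\le3$ [LPS, AK]. Recently Zhang proved $N(d,k)\le dk-1$ ([Z], as reported in [L]), and Liu [L] proved $N(d,2)=d+1$.

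These results do not by themselves bound $QR(j,k)$ for $j\ge3$, because a system with no $j$-clique can have dimension growing with $n$.

### New results

**Theorem 1 (Ramsey).** For all $j,k\ge2$,
$$QR(j,k)=N(j^2-1,k).$$
Moreover $QR(j,2)=j^2$, and
$$(j^2-1)(k-1)+1\ \le\ QR(j,k)\ \le\ (j^2-1)k+1-\Big\lceil\frac{j^2-1}{2k}\Big\rceil .$$

In particular,
$$k^3-k^2-k+2\le QR(k,k)\le k^3-k.$$
Thus the largest rank of a clique or anticlique that can be guaranteed in $M_n$ is $\lfloor n^{1/3}\rfloor$ or $\lceil n^{1/3}\rceil$.

**Theorem 2 (Turán).** For all $n>k\ge1$,
$$T^\uparrow(n,k)=2(k-1)n-(k-1)^2+3 .$$
If $n\ge k+3$, the extremal systems are exactly those of the form $\{A: QAQ\in\mathcal S\}$, where $Q$ is a projection of rank $n-k+1$ and $\mathcal S$ is a three-dimensional operator system on $\operatorname{ran}Q$.

Define $QR_{\mathbb R}$ and $N_{\mathbb R}$ in the same way, using real projections and real spaces of symmetric matrices containing $I$. A $j$-clique is then a rank-$j$ corner of the full dimension $j(j+1)/2$.

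**Theorem 3 (the real case).** For all $d\ge1$ and $j,k\ge2$,
$$N_{\mathbb R}(d,k)=d(k-1)+1,\qquad QR_{\mathbb R}(j,k)=\Big(\frac{j(j+1)}2-1\Big)(k-1)+1 .$$

The first formula proves Weaver's conjecture, in every rank, for operator systems spanned by real symmetric matrices. The real analogue of Theorem 2 is contained in Theorem 5 below.

We do not prove Weaver's conjecture for general complex systems. By Theorem 1, that conjecture is all that separates our bounds from the exact formula $QR(j,k)=(j^2-1)(k-1)+1$.

### Method and credit

Our structure theorem is an analogue of Cramer's classification of matrix algebras all of whose corners are algebras [C]. His key step [C, §3] tilts a vector of one corner into a second corner. When a cross term vanishes, the hypothesis on the tilted corner forces one of the two corners to be scalar. Much of the remaining structure then consists of rectangular blocks $PM_nQ$.

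Our argument resembles this step but has a different hypothesis, namely that no corner is full. We tilt a corner of maximal dimension. This shows that all but boundedly many dimensions of the system lie in a thin rectangular block and its adjoint (Lemma 4). No theorem of [C] is needed.

Perturbing an object of maximal rank is a classical device, used for example by Flanders [F]. The minimisation argument in §6 is that of Zhang [Z] and Liu [L], and a similar one appears in Beraldo [B]. The main new ingredient in §6 is a family of variations built from Clifford matrices. All proofs below are self-contained.

## 2. Conventions

We treat $\mathbb F=\mathbb R$ and $\mathbb F=\mathbb C$ together and put $\beta=\dim_{\mathbb R}\mathbb F$. Let $H_n$ be the real space of self-adjoint $n\times n$ matrices over $\mathbb F$, with inner product $\operatorname{tr}(AB)$. Its dimension is
$$h(n)=n+\beta\binom n2 .$$

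A *system* is a real subspace $V\subseteq H_n$ containing $I$. For $\mathbb F=\mathbb C$, the map $V\mapsto V+iV$ identifies systems with operator systems, and it turns real dimension into complex dimension. From now on, dimensions of subspaces of $H_n$ are real, and dimensions of subspaces of $\mathbb F^n$ are over $\mathbb F$.

For a subspace $E\subseteq\mathbb F^n$, let $P_E$ be its orthogonal projection and put
$$V_E=\{P_EA|_E:A\in V\}.$$
We call $E$ a clique if $\dim V_E=h(\dim E)$, and an anticlique if $\dim V_E=1$. Cliques and anticliques of $V_E$ are also cliques and anticliques of $V$. Hence the properties defining $QR_{\mathbb F}$ and $N_{\mathbb F}$ persist when $n$ increases.

We say that $A\in H_n$ *vanishes on* $E$ if $P_EAP_E=0$. For vectors $x,y$ and subspaces $D,F$, write
$$x\odot y=xy^*+yx^*,\qquad D\odot F=\operatorname{span}_{\mathbb R}\{x\odot y:x\in D,\ y\in F\}.$$
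Equivalently, $D\odot F=\{B+B^*:B=P_DBP_F\}$. Therefore
$$\dim (D\odot F)\le\beta\,\dim D\,\dim F. \tag{1}$$

## 3. Tilting a corner of maximal dimension

In §§3–5, we assume that $2\le j\le n$ and that $V\subseteq H_n$ is a system with no $j$-clique.

For an injective matrix $X\in\mathbb F^{n\times j}$, define
$$\varphi_X:V\to H_j,\qquad \varphi_X(A)=X^*AX,\qquad K_X=\ker\varphi_X .$$
The rank of $\varphi_X$ is $\dim V_{\operatorname{ran}X}$. Let $r$ be the maximum of these ranks, so that $r\le h(j)-1$. Call $X$ *regular* if it is injective and $\operatorname{rank}\varphi_X=r$. Regularity is an open condition.

Fix a regular $X$ and a complement $V_0$ of $K_X$ in $V$. Then $\varphi_X$ maps $V_0$ isomorphically onto $W=\varphi_X(V)$. Let $\pi:H_j\to W$ be the orthogonal projection.

Take $A\in K_X$ and $Z\in\mathbb F^{n\times j}$, and put $X_t=X+tZ$. For small real $t$, the matrix $X_t$ is regular and $\pi\varphi_{X_t}|_{V_0}$ is invertible. The maps $\pi\varphi_{X_t}$ and $\varphi_{X_t}$ then both have rank $r$, so they have the same kernel. It follows that
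$$A(t)=A-(\pi\varphi_{X_t}|_{V_0})^{-1}\pi\varphi_{X_t}(A)\ \in\ K_{X_t}. \tag{2}$$

Write $A(t)=A+tA_1+t^2A_2+O(t^3)$, where $A_1,A_2\in V_0$. The coefficients of $t$ and $t^2$ in $X_t^*A(t)X_t=0$ give
$$Z^*AX+X^*AZ=-\varphi_X(A_1), \tag{3}$$
$$Z^*AZ+Z^*A_1X+X^*A_1Z=-\varphi_X(A_2). \tag{4}$$

**Lemma 4 (tilting lemma).** Let $X$ be regular and put $F=(\operatorname{ran}X)^\perp$.

(a) There is a subspace $D\subseteq\mathbb F^n$ such that
$$\dim D\le j-2,\qquad D\cap F=0,\qquad K_X\subseteq D\odot F .$$

(b) Every $A\in K_X$ satisfies $\operatorname{rank}(AX)\le j-2$ and $\operatorname{rank}A\le2\operatorname{rank}(AX)$.

*Proof.* Let $U\subseteq\mathbb F^j$ be the sum of the ranges of all $C\in W^\perp$. We have $W^\perp\ne0$. Every nonzero $C\in W^\perp$ is orthogonal to the positive definite matrix $X^*X\in W$, so it is indefinite. Hence $\dim U\ge2$.

Let $A\in K_X$. Pairing (3) with $C\in W^\perp$ gives $\operatorname{Re}\operatorname{tr}(Z^*AXC)=0$ for every $Z$. Thus $AXC=0$. Consequently
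$$AXU=0,\qquad \operatorname{ran}(X^*A)\subseteq U^\perp. \tag{5}$$
In particular $\operatorname{rank}(AX)\le j-2$.

Fix a nonzero $C\in W^\perp$ and a unit vector $u$ with $Cu=\lambda u$ and $\lambda\ne0$. Then $u\in U$. If $b\in U^\perp$, every element of $W^\perp$ annihilates $b$, so $b\odot u\in W$. Let $L(b)$ be the unique element of $V_0$ with
$$\varphi_X(L(b))=b\odot u,$$
and put $T_0b=L(b)Xu$. The map $T_0:U^\perp\to\mathbb F^n$ is real-linear and does not depend on $A$. It satisfies
$$X^*T_0b=(b\odot u)u=b .$$

Now tilt the vector $Xu$ towards an arbitrary $z\in\mathbb F^n$; that is, take $Z=zu^*$. The cross term $b=X^*Az$ lies in $U^\perp$ by (5). Equation (3) gives $A_1=-L(b)$. Pairing (4) with $C$ and dividing by $\lambda$, we obtain
$$z^*Az=2\operatorname{Re}\big(z^*T_0(X^*Az)\big). \tag{6}$$

If $\mathbb F=\mathbb R$, put $T=T_0$. If $\mathbb F=\mathbb C$, put
$$Tb=\tfrac12\big(T_0b-iT_0(ib)\big).$$
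In both cases $T$ is $\mathbb F$-linear and $X^*Tb=b$ for $b\in U^\perp$. Equation (6) holds with $T$ in place of $T_0$: in the complex case, average (6) for $z$ and for $iz$.

Extend $T$ by zero on $U$. A self-adjoint matrix is determined by its quadratic form, so
$$A=TX^*A+(TX^*A)^*\qquad\text{for all }A\in K_X. \tag{7}$$
This gives $\operatorname{rank}A\le2\operatorname{rank}(AX)$ and completes (b).

Put $D=T(U^\perp)$, so that $\dim D\le j-2$. The map $X^*$ is injective on $D$ and zero on $F$, so $D\cap F=0$. The matrix $B=TX^*A$ has range in $D$ and satisfies $BX=0$. Thus $B=P_DBP_F$, and (7) proves (a). ∎

## 4. The Turán problem

Theorem 2 is the case $\mathbb F=\mathbb C$, $j=k+1$ of the following result.

**Theorem 5.** For $2\le j\le n$, the maximum dimension of a system in $H_n$ with no $j$-clique is
$$h(j)-1+\beta(j-2)(n-j). \tag{8}$$
If $n\ge j+2$, the extremal systems are exactly those of the form
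$$\{A\in H_n:P_EA|_E\in S\}, \tag{9}$$
where $\dim E=n-j+2$ and $S$ is a system on $E$ of dimension $h(2)-1$.

*Proof.* For regular $X$, Lemma 4(a) and (1) give
$$\dim V=r+\dim K_X\le h(j)-1+\beta(j-2)(n-j). \tag{10}$$

The systems (9) are Weaver's examples [W2]. Their dimension is
$$h(n)-h(n-j+2)+h(2)-1,$$
which equals (8). Every $j$-dimensional subspace contains a two-dimensional subspace of $E$. That subspace is not a clique, because $\dim S<h(2)$. Subspaces of cliques are cliques, so (9) has no $j$-clique. This proves the first assertion.

Now suppose that $n\ge j+2$ and that $V$ is extremal. Equality holds in (10) for every regular $X$. In the notation of Lemma 4, this forces
$$\dim D=j-2,\qquad K_X=D\odot F.$$

*Claim.* If $0\ne f\in F$ and $e\odot(cf)\in V$ for all $c\in\mathbb F$, then $e\in D$.

Since $X^*f=0$, these matrices lie in $K_X=D\odot F$. They therefore vanish on $D^\perp$. Put $Q=P_{D^\perp}$. Then $(Qe)\odot(cQf)=0$ for all $c$, and $Qf\ne0$ because $D\cap F=0$. Over $\mathbb C$, taking $c=1$ and $c=i$ gives $(Qe)(Qf)^*=0$. Over $\mathbb R$, the product of the linear forms given by $Qe$ and $Qf$ is identically zero. In either case $Qe=0$, which proves the claim.

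It follows that $D$ equals
$$D(F):=\{e\in\mathbb F^n:e\odot f\in V\text{ for all }f\in F\}.$$
In particular, $\dim D(F)=j-2$ whenever $F^\perp$ is the range of a regular matrix.

Fix such an $F$, with basis $f_1,\dots,f_m$. Here $m=n-j\ge2$. Let $e\in D$ and $g\in\mathbb F^n$, and put
$$F_t=\operatorname{span}(f_1+tg,f_2,\dots,f_m).$$
For small $t$, the space $F_t^\perp$ is the range of a regular matrix. So the spaces $D(F_t)$ are the kernels of a smooth family of real-linear maps of constant rank. As in (2), there is a smooth curve $e(t)\in D(F_t)$ with $e(0)=e$.

Differentiating $e(t)\odot(cf_2)\in V$ and applying the claim gives $e'(0)\in D$. Differentiating $e(t)\odot(f_1+tg)\in V$ gives
$$e'(0)\odot f_1+e\odot g\in V.$$
The first term lies in $D\odot F\subseteq V$, so $e\odot g\in V$.

Thus $V$ contains $D\odot\mathbb F^n$, which is the space of all matrices vanishing on $E=D^\perp$. Hence $V$ has the form (9) with $S=V_E$. Comparing dimensions gives $\dim S=h(2)-1$. ∎

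## 5. A large corner of small dimension

Lemma 4(a) already shows that $\dim V_{D^\perp}<h(j)$ for a subspace $D^\perp$ of codimension at most $j-2$. For the exact identity in Theorem 1 we need a version in which the dimension of the corner drops as its codimension grows.

**Theorem 6.** Let $2\le j\le n$, and let $V\subseteq H_n$ be a system with no $j$-clique. Then there are an integer $a$ with $0\le a\le j-2$ and a subspace $E\subseteq\mathbb F^n$ such that
$$\operatorname{codim}E\le2a,\qquad \dim V_E\le h(j-a)-1 .$$

*Proof.* Among all pairs $(X,A)$ with $X$ regular and $A\in K_X$, choose one that maximises $\rho=\operatorname{rank}A$. If $\rho=0$, then $\dim V=r$, and we take $a=0$ and $E=\mathbb F^n$.

Otherwise put $a=\operatorname{rank}(AX)$ and $E=\ker A$. Lemma 4(b) gives $a\le j-2$ and $\operatorname{codim}E=\rho\le2a$.

We use the following observation. If $M(t)$ is a smooth curve in $H_n$ with $M(0)=A$ and $\operatorname{rank}M(t)\le\rho$, then $M'(0)$ vanishes on $E$. To see this, write $M(t)$ in blocks with respect to $E^\perp\oplus E$. The $\rho\times\rho$ block $M_{11}(t)$ is invertible for small $t$. The rank condition therefore gives
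$$M_{22}(t)=M_{21}(t)M_{11}(t)^{-1}M_{12}(t)=O(t^2).$$

By the maximality of $\rho$, the observation applies to $A+tB$ for each $B\in K_X$. It also applies to each curve (2). So every element of $K_X$ vanishes on $E$, and so does every matrix $A_1$ occurring in (3).

Put
$$\mathcal B=\{Z^*AX+X^*AZ:Z\in\mathbb F^{n\times j}\}.$$
By (3), $\mathcal B\subseteq W$, and every element of $\varphi_X^{-1}(\mathcal B)$ is the sum of some $A_1$ and an element of $K_X$. Hence all of $\varphi_X^{-1}(\mathcal B)$ vanishes on $E$, and
$$\dim V_E\le\dim V-\dim\varphi_X^{-1}(\mathcal B)=r-\dim\mathcal B .$$

As $Z$ varies, $Z^*AX$ runs through all $j\times j$ matrices that annihilate $\ker(AX)$. Thus $\mathcal B$ consists of all elements of $H_j$ that vanish on this $(j-a)$-dimensional subspace. Therefore $\dim\mathcal B=h(j)-h(j-a)$. Since $r\le h(j)-1$, the theorem follows. ∎

## 6. Scalar corners of systems of small dimension

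The next lemma is an abstract form of the argument in [Z, L].

**Lemma 7.** Let $\Phi:\mathcal X\to\mathcal Y$ be a homogeneous quadratic map between finite-dimensional real Euclidean spaces, with $\mathcal X\neq0$. Suppose that for each $x\in\mathcal X$ there are $z_1,\dots,z_q\in\mathcal X$, not all zero, such that
$$D\Phi_x(z_\nu)=0\ \text{ for all }\nu,\qquad \sum_\nu\Phi(z_\nu)=0 .$$
Then $\Phi(x)=0$ for some $x\ne0$.

*Proof.* Let $x$ minimise $\|\Phi\|$ on the unit sphere. Put $y=\Phi(x)$ and $\mu=\|y\|$. Then $\|\Phi(w)\|\ge\mu\|w\|^2$ for all $w$.

Take vectors $z_\nu$ as in the hypothesis. Changing signs if necessary, assume that $\langle x,z_\nu\rangle\ge0$. For $t>0$,
$$\|y+t^2\Phi(z_\nu)\|=\|\Phi(x+tz_\nu)\|\ge\mu\,(1+t^2\|z_\nu\|^2).$$
Square this, subtract $\mu^2$, divide by $2t^2$ and let $t\to0$. The result is
$$\langle y,\Phi(z_\nu)\rangle\ge\mu^2\|z_\nu\|^2 .$$
Summing over $\nu$ gives $0\ge\mu^2\sum_\nu\|z_\nu\|^2$. Hence $\mu=0$. ∎

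**Proposition 8.** Let $d\ge1$ and $k\ge2$. Then:

(a) $N_{\mathbb R}(d,k)\le d(k-1)+1$.

(b) $N_{\mathbb C}(d,k)\le dk+1-\lceil d/(2k)\rceil$.

(c) (Liu [L]) $N_{\mathbb C}(d,2)\le d+1$.

Part (b) improves Zhang's bound $dk-1$ when $d>4k$. Part (c) is known, and we include its short proof for completeness.

*Proof.* Let $B_1=I,B_2,\dots,B_d$ span a system in $H_n$. For $X\in\mathbb F^{n\times k}$, let $\Phi(X)$ be the $d$-tuple of traceless parts of the matrices $X^*B_lX$. If $X\ne0$ and $\Phi(X)=0$, then $X$ is a multiple of an isometry, and its range is a $k$-anticlique.

By Lemma 7, it suffices to find, for each $X$, matrices $Z_\nu\in\mathbb F^{n\times k}$, not all zero, such that

1. $X^*B_lZ_\nu+Z_\nu^*B_lX$ is scalar for all $l$ and $\nu$;
2. $\sum_\nu Z_\nu^*B_lZ_\nu$ is scalar for all $l$.

**(a)** Suppose that $n>d(k-1)$. Put $p=2^k$, and for $1\le i\le k$ define
$$\gamma_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(k-i)} .$$
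These are real symmetric $p\times p$ matrices satisfying
$$\gamma_i\gamma_m+\gamma_m\gamma_i=2\delta_{im}I .$$

Let $x_1,\dots,x_k$ be the columns of $X$. Impose on $Y\in\mathbb R^{n\times p}$ the conditions
$$\gamma_1Y^TB_lx_1=\gamma_2Y^TB_lx_2=\dots=\gamma_kY^TB_lx_k\qquad(1\le l\le d).$$
These are $d(k-1)p$ homogeneous linear equations in $np$ unknowns, so they have a solution $Y\ne0$. Let $s_l\in\mathbb R^p$ be the common value for the index $l$. Then $Y^TB_lx_i=\gamma_is_l$.

Let $e_1,\dots,e_p$ be the standard basis of $\mathbb R^p$, and put
$$Z_\nu=\big[\,Y\gamma_1e_\nu\ \ \cdots\ \ Y\gamma_ke_\nu\,\big]\qquad(1\le\nu\le p).$$
These matrices are not all zero, since $Y\gamma_1\ne0$. We have
$$(X^TB_lZ_\nu)_{im}=s_l^T\gamma_i\gamma_me_\nu .$$
Therefore $X^TB_lZ_\nu+Z_\nu^TB_lX=2(s_l^Te_\nu)I$, which is condition 1.

The matrix $M_l=Y^TB_lY$ is symmetric, while $\gamma_m\gamma_i$ is skew-symmetric for $i\ne m$. Hence
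$$\sum_\nu(Z_\nu^TB_lZ_\nu)_{im}=\operatorname{tr}(M_l\gamma_m\gamma_i)=\delta_{im}\operatorname{tr}M_l,$$
which is condition 2.

**(b)** Suppose that $n\ge dk+1-\lceil d/(2k)\rceil$. Equivalently, $2nk>d(2k^2-1)$. The conditions
$$X^*B_lY\in\mathbb RI\qquad(1\le l\le d)$$
are $d(2k^2-1)$ real-linear equations on $Y\in\mathbb C^{n\times k}$. So they have a solution $Y\ne0$.

Let $(S_\nu)$ be a real orthonormal basis of the skew-Hermitian $k\times k$ matrices. It is also a complex orthonormal basis of $M_k(\mathbb C)$, so
$$\sum_\nu S_\nu^*MS_\nu=(\operatorname{tr}M)I\qquad(M\in M_k(\mathbb C)). \tag{11}$$
Put $Z_\nu=YS_\nu$. These matrices are not all zero. Each $X^*B_lZ_\nu$ is skew-Hermitian, which gives condition 1. Equation (11) gives condition 2.

**(c)** Let $\mathbb H=\mathbb RI+\mathfrak{su}(2)\subset M_2(\mathbb C)$ be the quaternion algebra. The conditions $X^*B_lY\in\mathbb H$ are $4d$ real-linear equations on $Y\in\mathbb C^{n\times2}$. If $n>d$, they have a solution $Y\ne0$.

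Put $Z_\nu=YS_\nu$, where $(S_\nu)$ is a real orthonormal basis of $\mathbb H$. This is also a complex orthonormal basis of $M_2(\mathbb C)$, so the $Z_\nu$ are not all zero and (11) gives condition 2. Each $X^*B_lZ_\nu$ lies in $\mathbb H$ and therefore has scalar Hermitian part. This gives condition 1. ∎

## 7. The Ramsey numbers

Fix $j,k\ge2$ and write $N=N_{\mathbb F}$. This is finite by Proposition 8. We first record that
$$N(1,k)=k,\qquad N(d+1,k)\ge N(d,k)+k-1. \tag{12}$$

The equality is clear. The inequality comes from the direct-sum construction of [W2]. Take a system $V$ of dimension at most $d$ on a space of dimension $N(d,k)-1$, with no $k$-anticlique. Consider $V\oplus\mathbb RI_{k-1}$. The projection onto the second summand has rank less than $k$, so it must compress to zero on any $k$-anticlique. Such an anticlique would then lie in the first summand, which is impossible. This proves (12).

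In particular,
$$N(d,k)\ge d(k-1)+1. \tag{13}$$

**Theorem 9.** Over either field, $QR_{\mathbb F}(j,k)=N_{\mathbb F}(h(j)-1,k)$.

*Proof.* A system of dimension less than $h(j)$ has no $j$-clique. Hence $QR_{\mathbb F}(j,k)\ge N(h(j)-1,k)$.

For the converse, let $n=N(h(j)-1,k)$, and let $V\subseteq H_n$ be a system with no $j$-clique. By (13), $n\ge h(j)\ge j$. Take $a$ and $E$ from Theorem 6.

We have $h(m)-h(m-1)\ge2$ for $m\ge2$, so $h(j)-h(j-a)\ge2a$. Repeated use of (12) now gives
$$\begin{aligned}
\dim E&\ge n-2a\\
&\ge N\big(h(j-a)-1,k\big)+\big(h(j)-h(j-a)\big)(k-1)-2a\\
&\ge N\big(h(j-a)-1,k\big).
\end{aligned}$$
Since $\dim V_E\le h(j-a)-1$, the system $V_E$ has a $k$-anticlique. So does $V$. ∎

*Proof of Theorem 1.* Over $\mathbb C$ we have $h(j)=j^2$. Combine Theorem 9 with (13) and Proposition 8(b) and (c). ∎

*Proof of Theorem 3.* Inequality (13) and Proposition 8(a) give $N_{\mathbb R}(d,k)=d(k-1)+1$. Now apply Theorem 9 with $h(j)=j(j+1)/2$. ∎
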